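# The Optimal Error Exponent of Causal Control in Multihypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed sample size testing of $M\ge3$ hypotheses with causal control of the observations is considered. Nitinawarat, Atia and Veeravalli bounded the optimal error exponent and left its value open. The exponent is determined here for every $M$ and arbitrary observation alphabets. It is the value at one point of the solution of an explicit Hamilton–Jacobi equation, and it gives the logarithm of the optimal error probability to within $O(\sqrt n)$. Causal control is shown to outperform open-loop control exactly when the open-loop exponent lies below the pairwise Chernoff bound. It is also proved that the characterization cannot be replaced by a single-letter formula when $M\ge10$, even for alphabets of fixed size. A closed form is nevertheless obtained for locating one anomaly among $M$ sites with, for example, Bernoulli, Poisson or Gaussian sensors.

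## I. Introduction

In controlled sensing, a decision-maker selects the experiment that generates each observation, and may base the selection on what has already been seen. With a fixed number $n$ of samples, the smallest attainable error probability decays exponentially in $n$. In this paper we determine the exponent, $\beta_{\rm C}$, and ask how simple an expression for it can be.

### A. Relationship to Prior Work

For two hypotheses, $\beta_{\rm C}$ is the largest Chernoff information offered by a single control [1], [2]. For more hypotheses, Nitinawarat, Atia and Veeravalli [1] found the open-loop exponent and showed by an example that causal control can exceed it. Their Theorem 2 gives an upper bound on $\beta_{\rm C}$ and, for finite alphabets, a lower bound. These do not match, and the converse later obtained in [3] does not close the gap.

The closest exact result that we know of is due to Komiyama, Tsuchiya and Honda [4]. For best-arm identification with Bernoulli or Gaussian arms, they express the minimax exponent as a limit of max–min problems with a growing number of batches. We treat general observations, identify the limit by a differential equation, and bound the error at every $n$. The passage from a control problem to a differential game is familiar from risk-sensitive control [5] and weak approachability [6]. Our error estimate adapts the method of Crandall and Lions [7].

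Imbens, Qin and Wager [8] showed that eliminating arms improves on uniform sampling in best-arm identification. We use a similar two-stage idea to decide, for every model, whether causal control helps.

Earlier impossibility results for single-letter characterizations [9], [10] concern systems with memory and rest on undecidability. Ours concerns a memoryless model of fixed size and rests on o-minimality. It is closer in spirit to the transcendental game values of Mertens and Zamir [11].

For the search model of Section IV, optimal policies under a symmetry condition were found by Castañón [12], and the sequential problem was solved by Cohen and Zhao [13]. The binary symmetric case with three sites is Berlekamp's feedback coding problem with three messages [14].

### B. Paper Outline

Section II fixes the model. Section III states the general results, and Section IV solves the search model. Sections V and VI contain a discussion and conclusions. All proofs are in the Appendix.

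## II. Preliminaries

The hypotheses form the set $\mathcal M=\{1,\dots,M\}$, $M\ge3$, and the controls form a finite set $\mathcal U$. Under hypothesis $i$ and control $u$, the observation takes values in a measurable space $\mathcal Y$ and has density $p_i^u$ with respect to a measure $\mu_u$. Given the control, it is independent of the past. As in [1], we assume that

$$\mathbb E_i^u\big[\log^2(p_i^u/p_j^u)\big]<\infty\quad\text{for all }u,i,j.\tag{1}$$

For each $u$ the densities then have a common support, to which all integrals are restricted.

A test chooses each control from the past controls and observations, possibly at random, and outputs a decision $\hat\imath$ after $n$ samples. Let $\mathrm{err}_n$ be the infimum of $\max_i\mathbb P_i\{\hat\imath\ne i\}$ over all tests, and let

$$\beta_{\rm C}=\limsup_{n\to\infty}-\tfrac1n\log\mathrm{err}_n .$$

The exponent $\beta_{\rm OL}$ is defined in the same way, using controls that do not depend on the observations.

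Let $\Delta$ be the simplex of pmfs on $\mathcal M$, with vertices $\mathbf e_i$. For $\theta\in\Delta$ put

$$h_u(\theta)=-\log\int\prod_i(p_i^u)^{\theta_i}\,d\mu_u,\qquad H(\theta)=\max_u h_u(\theta).$$

Each $h_u$ is nonnegative, concave and continuous, vanishes at the vertices, and is analytic in the relative interior of every face. For a pmf $q$ on $\mathcal U$, write $h_q=\sum_uq(u)h_u$. By [1, Theorems 1 and 2],

$$\beta_{\rm OL}=\max_q\min_{i\ne j}\max_{\theta\in[\mathbf e_i,\mathbf e_j]}h_q(\theta)\ \le\ \beta_{\rm C}\ \le\ \bar\beta:=\min_{i\ne j}\max_{\theta\in[\mathbf e_i,\mathbf e_j]}H(\theta).\tag{2}$$

For $x\in\mathbb R^M$, let $x_{(1)}\le\dots\le x_{(M)}$ be the ordered coordinates, and set

$$g(x)=x_{(2)}.$$

Let $\mathbf 1$ be the all-ones vector and $\|x\|$ the Euclidean distance from $x$ to the line $\mathbb R\mathbf 1$. With $\ell^u(y)=(-\log p_i^u(y))_{i\in\mathcal M}$, define

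$$b=\max_\Delta H,\qquad \kappa=\tfrac12e^{b}\max_u\int\|\ell^u\|^2\max_ip_i^u\,d\mu_u .$$

The constant $\kappa$ is finite by (1), because $\|\ell\|^2\le\sum_j(\ell_j-\ell_i)^2$ for every $i$.

## III. Fixed Sample Size Setting

The contributions of this section are as follows.

- We determine $\beta_{\rm C}$ and the whole region of achievable exponents.
- We give a necessary and sufficient condition for $\beta_{\rm C}>\beta_{\rm OL}$.
- We show that $\beta_{\rm C}$ has no single-letter formula in general.

### A. The Optimal Exponent

A function $f$ on $\mathbb R^M$ is *topical* if it is nondecreasing in every coordinate and $f(x+c\mathbf 1)=f(x)+c$ for all real $c$. A *potential* is a Lipschitz function $\Phi(t,x)$ on $[0,\infty)\times\mathbb R^M$ that is topical in $x$.

A pair $(\tau,\theta)$ is a *supergradient* of $\Phi$ at $(t,x)$ if

$$\Phi(t+s,x+z)\le\Phi(t,x)+\tau s+\theta\cdot z+o(|s|+|z|),$$

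and a *subgradient* if the reverse inequality holds. In either case topicality forces $\theta\in\Delta$.

A potential $\Phi$ is a *subsolution* if $\Phi(0,\cdot)\le g$ and $\tau\le H(\theta)$ for all supergradients at points with $t>0$. A potential $\Psi$ is a *supersolution* if $\Psi(0,\cdot)\ge g$ and $\tau\ge H(\theta)$ for all subgradients at such points. A potential with both properties is a viscosity solution of

$$\partial_tW=H(\nabla_xW),\qquad W(0,x)=x_{(2)}.\tag{3}$$

**Theorem 1.** *Exactly one potential $W$ solves (3), and*

$$\beta_{\rm C}=W(1,0)=\max_{\Phi\ \mathrm{subsolution}}\Phi(1,0)=\min_{\Psi\ \mathrm{supersolution}}\Psi(1,0).\tag{4}$$

*For every $n\ge1$,*

$$\big|-\log\mathrm{err}_n-n\beta_{\rm C}\big|\le\sqrt{(1+b^2)(1+2\kappa)\,n}+\log M.\tag{5}$$

*Furthermore, for $E\in[0,\infty)^M$, there are tests with $\mathbb P_i\{\hat\imath\ne i\}\le e^{-nE_i+o(n)}$ for all $i$ if and only if $W(1,-E)\ge0$.*

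*Remark 1.* Since $h_u(\theta)=\min_Q\sum_i\theta_iD(Q\|p_i^u)$, equation (3) describes a game. The controller picks $u$, nature picks a distribution $Q$, and each $x_i$ grows at rate $D(Q\|p_i^u)$. The payoff is the second smallest coordinate.

*Remark 2.* The proof yields a policy that attains the bound in (5). It computes a regularized gradient $\theta$ of $W$ at the remaining horizon and the current negative log-likelihoods, and applies a control maximizing $h_u(\theta)$.

### B. The Gain over Open-loop Control

**Theorem 2.** *It holds that $\beta_{\rm C}>\beta_{\rm OL}$ if and only if $\beta_{\rm OL}<\bar\beta$. In that case a two-stage test, which uses feedback only once, already exceeds $\beta_{\rm OL}$.*

Thus the phenomenon exhibited by the example in [1] occurs whenever (2) leaves room for it.

### C. Nonexistence of a Single-letter Formula

One would like to replace (4) by a finite-dimensional optimization such as those in (2). Fix $M$, $|\mathcal U|$ and a finite $|\mathcal Y|$, and regard $\beta_{\rm C}$ as a function of the positive numbers $p_i^u(y)$. We say that it has a *single-letter formula* if it is first-order definable in the structure $\mathbb R_{\exp}=(\mathbb R,+,\cdot,<,\exp)$, with real constants allowed.

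This notion is broad. It admits any finite nesting of suprema, infima and limits over finitely many real variables, with objectives and constraints built from arithmetic, exponentials and logarithms. In particular, it admits entropies, Kullback–Leibler and Rényi divergences, and auxiliary random variables whose cardinalities are bounded in terms of the alphabet sizes. The formula may even depend on those sizes.

An expansion of the real field is *o-minimal* if each of its definable subsets of $\mathbb R$ is a finite union of points and intervals. Wilkie [15] proved that $\mathbb R_{\exp}$ is o-minimal.

**Theorem 3.** *Let $M\ge10$, $|\mathcal U|=6$ and $|\mathcal Y|=M+4$. Then $\beta_{\rm C}$ has no single-letter formula. More generally, it is not definable in any o-minimal expansion of $\mathbb R_{\exp}$.*

*Remark 3.* The bounds in [1] are single-letter in this sense, and so is any max–min expression over a fixed number of batches. No bound of this kind can be exact for all models.

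## IV. Example

Suppose that exactly one of $M$ sites is anomalous and that one site is probed at each step. Thus $\mathcal U=\mathcal M$, with $p_i^u=f_1$ if $u=i$ and $p_i^u=f_0$ otherwise, where $f_0\ne f_1$. The example in [1] has $M=3$ and binary symmetric observations. Put

$$h(s)=-\log\int f_1^sf_0^{1-s}\,d\mu,\qquad\text{so that}\qquad H(\theta)=\max_ih(\theta_i).$$

The function $h$ is strictly concave, with $h(0)=h(1)=0$ and a maximizer $s^*\in(0,1)$. Consequently, $h(r)-h((M-1)r)$ has a unique zero $r_0$ in $(0,1/(M-1))$. It is negative before $r_0$ and positive after it, and $r_0<s^*<(M-1)r_0$. Let

$$r_1=\max\{1/M,\,r_0\},\qquad B=\max_{0\le s\le r_1}h(s).$$

**Theorem 4.** *In the search model, $\beta_{\rm C}\ge B$. Equality holds if $s^*\le1/M$, or if $h(s)-h(1-s)$ does not change sign on $[0,1/2]$.*

The sign condition holds for all Bernoulli pairs and all Poisson pairs. In these cases $e^{-h(s)}-e^{-h(1-s)}$, respectively $h(s)-h(1-s)$, is an exponential polynomial with at most four terms. Unless it vanishes identically, it has at most three real zeros, and these are $0$, $1/2$ and $1$.

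The condition also holds whenever $h(s)=h(1-s)$, and then $\beta_{\rm C}=h(1/M)$. For binary symmetric observations with crossover probability $\epsilon$, this gives

$$\beta_{\rm C}=-\log\big(\epsilon^{1/M}(1-\epsilon)^{1-1/M}+\epsilon^{1-1/M}(1-\epsilon)^{1/M}\big).$$

For $M=3$ we recover Berlekamp's exponent, which is the lower bound computed in [1]. For unit-variance Gaussian observations whose means differ by $a$,

$$\beta_{\rm C}=\frac{(M-1)a^2}{2M^2},\qquad\text{whereas}\qquad\bar\beta=\frac{a^2}{8}.$$

Hence the upper bound in (2) can be too large by a factor of order $M$.

## V. Discussion

Theorem 3 does not prevent numerical evaluation. For finite alphabets of fixed size, the dynamic program in Appendix A has polynomially many states, namely the counts of control–observation pairs. By the estimates in that appendix, it yields $\beta_{\rm C}$ to accuracy $\epsilon$ in a number of operations polynomial in $1/\epsilon$.

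Three questions are not settled here. We do not know whether a single-letter formula exists for $3\le M\le9$. We do not know the best order of the remainder in (5). For search models outside the conditions of Theorem 4, we have the characterization (4) but no closed form.

## VI. Conclusions

The optimal exponent of causal control is given by the Hamilton–Jacobi equation (3) for any number of hypotheses. It exceeds the open-loop exponent unless the latter already meets the pairwise bound. The equation can be solved explicitly for the standard search models, but in general its value has no single-letter expression.

## Appendix

### A. Proofs of Results in Section III

#### 1) Proof of Theorem 1

For $x\in\mathbb R^M$ let

$$V_n(x)=-\log\inf\sum_ie^{-x_i}\,\mathbb P_i\{\hat\imath\ne i\},$$

the infimum being over tests with $n$ samples. For topical $f$ define

$$Tf(x)=\max_u\Big(-\log\int e^{-f(x+\ell^u(y))}\,d\mu_u(y)\Big).$$

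The operator $T$ preserves topicality and order, and it commutes with the addition of constants. Conditioning on the first control and observation gives $V_{n+1}=TV_n$. Since $e^{-V_0(x)}=\sum_ie^{-x_i}-\max_ie^{-x_i}$, we have $g-\log M\le V_0\le g$. Also, $\mathrm{err}_n\le e^{-V_n(0)}\le M\,\mathrm{err}_n$. Therefore

$$T^ng-\log M\le V_n\le T^ng,\qquad\big|-\log\mathrm{err}_n-T^ng(0)\big|\le\log M.\tag{6}$$

For $t<0$, extend subsolutions by $\Phi(t,x)=\Phi(0,x)$ and supersolutions by $\Psi(t,x)=\Psi(0,x)+bt$. Because $0\le H\le b$, the defining gradient inequalities then hold for all real $t$. The main step is the following lemma, proved in the next subsection.

**Lemma 1.** *If $\Phi$ is a subsolution and $\Psi$ is a supersolution, and their extensions are $L$-Lipschitz, then*

$$\Phi(n,x)-L\sqrt{(1+2\kappa)n}\ \le\ T^ng(x)\ \le\ \Psi(n,x)+L\sqrt{(1+2\kappa)n}.$$

For existence we use a standard result [16], [17]. If $\tilde H$ is bounded and uniformly continuous on $\mathbb R^M$ and $f$ is Lipschitz, then the problem $\partial_tW=\tilde H(\nabla W)$, $W(0,\cdot)=f$, has a unique Lipschitz viscosity solution, and this solution is monotone in $f$.

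Take $f=g$, and let $\tilde H$ be $H$ composed with the Euclidean projection onto $\Delta$. The equation is invariant under translations and under adding constants, so $W$ inherits topicality from $g$. Thus $W$ is a potential solving (3). Its gradient is almost everywhere of the form $(H(\theta),\theta)$ with $\theta\in\Delta$, so both of its extensions are $\sqrt{1+b^2}$-Lipschitz.

Since $g$ is positively homogeneous, the rescaling $\Phi\mapsto n\Phi(\cdot/n,\cdot/n)$ preserves subsolutions, supersolutions and Lipschitz constants. Lemma 1, applied to the rescaled functions, gives

$$\Phi(t,x)-O(n^{-1/2})\le\tfrac1nT^{\lfloor nt\rfloor}g(nx)\le\Psi(t,x)+O(n^{-1/2}).$$

Hence every subsolution lies below every supersolution, $W$ is unique, and the middle term converges to $W(t,x)$. Together with (6), this proves (4). Keeping the constant from Lemma 1 gives (5).

Finally, tests with exponents $E$ exist if and only if $V_n(-nE)\ge-o(n)$. Since $V_n(-nE)/n\to W(1,-E)$, the last assertion follows. ∎

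#### 2) Proof of Lemma 1

We begin with a one-step estimate. Let $f$ be topical, $\theta\in\Delta$, $\lambda>0$ and $\alpha\in\mathbb R$. We claim that

$$f(x+z)\ge\alpha+\theta\cdot z-\tfrac\lambda2\|z\|^2\ \ \forall z\quad\Longrightarrow\quad Tf(x)\ge\alpha+H(\theta)-\kappa\lambda,\tag{7}$$

$$f(x+z)\le\alpha+\theta\cdot z+\tfrac\lambda2\|z\|^2\ \ \forall z\quad\Longrightarrow\quad Tf(x)\le\alpha+H(\theta)+\kappa\lambda.\tag{8}$$

Fix $u$ and write

$$p_\theta=\prod_i(p_i^u)^{\theta_i},\quad\bar p=\max_ip_i^u,\quad a=\tfrac\lambda2\|\ell^u\|^2,\quad F=e^{\alpha-f(x+\ell^u)}.$$

Then $p_\theta\le\bar p$, $\int p_\theta\,d\mu_u=e^{-h_u(\theta)}$ and $\int a\bar p\,d\mu_u\le\kappa\lambda e^{-h_u(\theta)}$.

Under the hypothesis of (7), $F\le p_\theta e^a$. Moreover $F\le\bar p$, because $f(x+\ell)\ge f(x)+\min_i\ell_i$ and $f(x)\ge\alpha$. Hence

$$F=Fe^{-a}+F(1-e^{-a})\le p_\theta+a\bar p,$$

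so that $\int F\,d\mu_u\le e^{-h_u(\theta)+\kappa\lambda}$. Under the hypothesis of (8), $F\ge p_\theta e^{-a}$, and Jensen's inequality gives $\int F\,d\mu_u\ge e^{-h_u(\theta)-\kappa\lambda}$. Maximizing over $u$ proves both claims.

Now let $\Phi$ be a subsolution, and define the topical functions

$$f_t(x)=\max_{s\in\mathbb R,\ z\perp\mathbf 1}\Big\{\Phi(t+s,x+z)-\tfrac\lambda2(s^2+|z|^2)\Big\}.$$

They satisfy $\Phi(t,\cdot)\le f_t\le\Phi(t,\cdot)+L^2/(2\lambda)$.

Let $(s_0,z_0)$ attain the maximum in $f_{t+1}(x)$. Then

$$(\tau,\theta)=(\lambda s_0,\ \mathbf 1/M+\lambda z_0)$$

is a supergradient of $\Phi$ at $(t+1+s_0,x+z_0)$. Thus $\theta\in\Delta$ and $\tau\le H(\theta)$. For $z\perp\mathbf 1$, inserting the point $(s_0+1,z_0-z)$ in the definition of $f_t(x+z)$ gives

$$f_t(x+z)\ge f_{t+1}(x)-\tau-\tfrac\lambda2+\theta\cdot z-\tfrac\lambda2\|z\|^2 .$$

By topicality this holds for every $z$. It follows from (7) that $Tf_t\ge f_{t+1}-(\kappa+\tfrac12)\lambda$. Iterating, and using $f_0\le g+L^2/(2\lambda)$, we obtain

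$$T^ng\ge\Phi(n,\cdot)-n(\kappa+\tfrac12)\lambda-\frac{L^2}{2\lambda}.$$

The choice $\lambda=L/\sqrt{(1+2\kappa)n}$ gives the lower bound.

For a supersolution, let $f_t(x)$ be the minimum of $\Psi(t+s,x+z)+\frac\lambda2(s^2+|z|^2)$ over the same set. A minimizer for $f_{t+1}(x)$ gives the subgradient $(\tau,\theta)=(-\lambda s_0,\mathbf 1/M-\lambda z_0)$, so $\tau\ge H(\theta)$. The same substitution and (8) yield $Tf_t\le f_{t+1}+(\kappa+\frac12)\lambda$. The upper bound follows by iteration. ∎

#### 3) Proof of Theorem 2

Necessity follows from (2). For sufficiency, suppose that $\beta:=\beta_{\rm OL}<\bar\beta$, and let $q$ attain the maximum in (2). The uniform pmf shows that $\beta\ge\bar\beta/|\mathcal U|>0$. Hence, on each edge of $\Delta$, $h_q$ attains a maximum of at least $\beta$ at an interior point.

We first show that each triple $J\subset\mathcal M$ supports a pmf $\theta^J$ with $h_q(\theta^J)>\beta$. Otherwise the three edge maximizers would all maximize $h_q$ on the face spanned by $J$. By concavity, $h_q$ would equal $\beta$ on the nondegenerate triangle that they span. By analyticity and continuity, it would then equal $\beta$ on the whole face, contradicting $h_q(\mathbf e_i)=0$. Fix $\epsilon\in(0,1)$ such that

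$$(1-\epsilon)h_q(\theta^J)>\beta\quad\text{for all triples }J.\tag{9}$$

For a pair $I$, let $\theta'$ maximize $h_q$ and let $\theta''$ maximize $H$ on the corresponding edge. Put

$$\theta^I=(1-\lambda)\theta'+\lambda\theta'',\qquad\eta_I=(1-\lambda)H(\theta')+\lambda H(\theta'').$$

The derivative of $h_q$ along the edge vanishes at $\theta'$. Also $H(\theta')\ge h_q(\theta')\ge\beta$ and $H(\theta'')\ge\bar\beta>\beta$. Consequently, for small $\lambda>0$,

$$(1-\epsilon)h_q(\theta^I)+\epsilon\eta_I\ge h_q(\theta')+\epsilon\lambda\big(\bar\beta-h_q(\theta')\big)-o(\lambda)>\beta.\tag{10}$$

The test first takes $n_1=\lfloor(1-\epsilon)n\rfloor$ samples with a fixed control sequence whose empirical distribution tends to $q$. Let $x$ be the resulting vector of negative log-likelihoods. Let $I$ and $J$ consist of the two and the three most likely hypotheses. The remaining $n_2=n-n_1$ samples use a single control, and the decision is the more likely member of $I$.

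Consider the sum of the $M$ error probabilities, written as an integral over the first-stage observations. The hypotheses outside $I$ contribute at most $Me^{-x_{(3)}}\le Me^{-\theta^J\cdot x}$ to the integrand.

For any $\theta$ supported on $I$, a control attaining $H(\theta)$ limits the contribution of $I$ to $e^{-\theta\cdot x-n_2H(\theta)}$. This is the Chernoff bound, in which a minimum is bounded by a geometric mean. We use the better of the choices $\theta'$ and $\theta''$. Taking a geometric mean once more, the contribution of $I$ is at most $e^{-\theta^I\cdot x-n_2\eta_I}$.

Now sum these bounds over all $I$ and $J$ and integrate. The integral of $e^{-\theta\cdot x}$ is $e^{-n_1h_q(\theta)+o(n)}$. By (9) and (10), every term decays with an exponent larger than $\beta$. ∎

#### 4) Proof of Theorem 3

We reduce the problem to a deterministic game. A *cost game* consists of finite sets $\mathcal U,\mathcal A$ and a table $c(u,a)\in\mathbb R^M$. In each of $n$ rounds, the controller names $u_k\in\mathcal U$ and an adversary answers $a_k\in\mathcal A$. The controller maximizes, and the adversary minimizes, the payoff

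$$g\Big(\frac1n\sum_{k=1}^nc(u_k,a_k)\Big).$$

Let $G_n(c)$ be the value of this game.

**Lemma 2.** *The limit $\gamma(c)=\lim_nG_n(c)$ exists. If $\beta_{\rm C}$ is definable in an expansion of $\mathbb R_{\exp}$ for the sizes $M$, $|\mathcal U|$ and $|\mathcal Y|=|\mathcal A|+M$, then so is $\gamma$.*

We next construct a game that forces its state along a spiral. It has parameters $m>1$, $\vartheta\in\mathbb R$ and $R>0$. The state is $(z,r)\in\mathbb R^3\times\mathbb R^3$, initially $(m\mathbf e_1,0)$. Here $\mathbf e_j$ are the unit vectors of $\mathbb R^3$, and indices are taken modulo 3. Let

$$v_j=\mathbf e_{j+1}-2\mathbf e_j,\qquad\varphi(z)=z_1+2z_2+2z_3 .$$

In each round, the controller names $(j,\iota)\in\{1,2,3\}\times\{0,1\}$, which adds $\iota R\mathbf e_j/n$ to $r$. The adversary then adds $w/n$ to $z$, for a vector of its choice

$$w\in\{v_j,\ \mathbf e_j,\ \mathbf e_{j+1},\ 0\}.$$

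The payoff is the second smallest entry of the list formed by the ten numbers

$$z_j,\qquad-r_j,\qquad r_j+r_{j-1}-z_j\quad(j=1,2,3),\qquad\varphi(z)-\vartheta,\tag{11}$$

together with $M-10$ copies of the number 1. The entries are affine in $(z,r)$. This is therefore a cost game with $|\mathcal U|=6$ and $|\mathcal A|=4$, and its table is affine in $(m,\vartheta,R)$. Write $\gamma(m,\vartheta,R)$ for its limiting value.

Call $m$ *good* if $\sup_R\gamma(m,\vartheta,R)\ge0$ for some $\vartheta>m-1$.

**Lemma 3.** *A number $m>1$ fails to be good if and only if $m=(1-8^{-k})^{-1}$ for some integer $k\ge1$.*

Suppose that $\beta_{\rm C}$ were definable in an o-minimal expansion of $\mathbb R_{\exp}$. By Lemma 2, the set of $m>1$ that are not good would be definable too. By Lemma 3 this set is infinite and contains no interval, which contradicts o-minimality. ∎

#### 5) Proof of Lemma 2

Adding a constant to every entry of $c$ adds the same constant to $G_n$. We may thus assume that all entries lie in $[1,C]$.

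For large $\Lambda$, define a model $p^{(\Lambda)}$ on the disjoint union $\mathcal Y=\mathcal A\cup\mathcal M$ by

$$p_i^u(a)=e^{-\Lambda c_i(u,a)}\quad(a\in\mathcal A),\qquad p_i^u(j)=e^{-\Lambda^2}\quad(j\in\mathcal M,\ j\ne i).$$

The remaining mass is placed on the symbol $i$, and it is at least $1/2$.

Let $G_n'$ be the value of the game in which the adversary has extra answers $j\in\mathcal M$, with costs $\Lambda(\mathbf 1-\mathbf e_j)$. A sum of $|\mathcal Y|$ positive terms lies between its largest term and $|\mathcal Y|$ times that term. Applying this at each of the $n$ iterations of $T$, and using $-\log p_i^u(i)\in[0,\log2]$, gives

$$\Big|\frac{T^ng(0)}{n\Lambda}-G_n'\Big|\le\frac{\log(2|\mathcal Y|)}{\Lambda}.$$

Clearly $G_n'\le G_n$. For the other direction, let the controller play optimally for the original game, treating each extra answer as one fixed ordinary answer. If a fraction $\nu$ of the answers are extra, the payoff is at least $G_n-C\nu$.

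The payoff is also at least $\Lambda\nu/2$, since at most one $j$ accounts for more than half of the extra answers. When $\nu\ge2C/\Lambda$, this second bound is at least $C\ge G_n$. Hence $G_n'\ge G_n-2C^2/\Lambda$.

By Theorem 1, $T^ng(0)/n\to\beta_{\rm C}(p^{(\Lambda)})$. Thus every limit point of $G_n$ lies within $O(1/\Lambda)$ of $\beta_{\rm C}(p^{(\Lambda)})/\Lambda$. It follows that $G_n$ converges and that

$$\gamma(c)=\lim_{\Lambda\to\infty}\beta_{\rm C}(p^{(\Lambda)})/\Lambda .$$

The model $p^{(\Lambda)}$ is a definable function of $(c,\Lambda)$, and limits of definable functions are definable. ∎

#### 6) Proof of Lemma 3

Let $S_j=\{z\ge0:z_{j-1}=0\}$ and $S=S_1\cup S_2\cup S_3$. Let $\zeta(t)$, $0\le t<m$, be the path that starts at $m\mathbf e_1$ and crosses $S_1,S_2,S_3,S_1,\dots$ in turn, with velocity $v_j$ in $S_j$. It reaches $m2^{-k}\mathbf e_{k+1}$ at time $m(1-2^{-k})$.

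The coordinates of $\zeta(1)$ sum to $m-1$. Hence $\varphi(\zeta(1))\ge m-1$, with equality exactly when $\zeta(1)$ lies on the $\mathbf e_1$-axis. This happens exactly when $m=(1-8^{-k})^{-1}$ for some $k\ge1$. It therefore suffices to prove that

$$m\text{ is good}\iff\varphi(\zeta(1))>m-1.$$

We use repeatedly that $\sum_jz_j\ge m-1$ throughout every play.

*Sufficiency.* Suppose that $\varphi(\zeta(1))>m-1$. Let the controller start with $j=1$, name $(j,0)$ in each round, and advance $j$ by one whenever $z_j\le0$. By induction, all coordinates of $z$ exceed $-2/n$, and the current index satisfies $z_{j-1}\le0<z_j$. Thus $z$ stays within $O(1/n)$ of $S_j$.

Let $\nu$ be the fraction of rounds in which the answer is not $v_j$. At the end of the play $\sum_jz_j\ge m-1+\nu$, so

$$\varphi(z)\ge m-1+\nu-4/n .$$

Each completed phase with a fixed index occupies at least a fraction $(m-1)/2$ of the rounds, so the number of phases is bounded. By induction over the phases, each one ends within $O(\nu+1/n)$ of the corresponding time and corner of $\zeta$. Hence also

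$$\varphi(z)\ge\varphi(\zeta(1))-O(\nu+1/n).$$

The two bounds together give a number $\vartheta>m-1$ such that, for large $n$, every play ends with $\varphi(z)\ge\vartheta$.

Now take $R$ large and modify the strategy. In the last $\lceil n(m+2)/R\rceil$ rounds, the controller stops advancing $j$ and names $(j,1)$. During these rounds $z$ moves by $O(1/R+1/n)$. The play ends with $r=\varrho\,\mathbf e_j$, where $\varrho\ge m+2$ exceeds every coordinate of $z$.

All numbers in (11) other than $-r_j$ are then at least $-O(1/R+1/n)$. Hence $\gamma(m,\vartheta,R)\ge-O(1/R)$, and $m$ is good.

*Necessity.* Suppose that $\sup_R\gamma(m,\vartheta,R)\ge0$. We show that $\vartheta\le\varphi(\zeta(1))$.

Call a reachable position *$\epsilon$-safe* if the controller can guarantee a payoff of at least $-\epsilon$ from it. Let $K\subset[0,1]\times\mathbb R^3$ consist of the pairs $(t,z)$ with the following property. For every $\epsilon>0$, some game with $n>1/\epsilon$ and some $R$ has an $\epsilon$-safe position whose elapsed fraction and $z$-component are within $\epsilon$ of $(t,z)$.

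The set $K$ is closed and contains $(0,m\mathbf e_1)$. It has two further properties.

**(a)** *If $(t,z)\in K$, then $z\in S$ and $\varphi(z)\ge\vartheta$.*

From an $\epsilon$-safe position with $9\epsilon<m-1$, let the adversary answer $0$ until the end. Then $z$ does not move, and for the final $r$ at most one number in (11) is below $-\epsilon$.

For each $j$, the three numbers $-r_j$, $-r_{j-1}$ and $r_j+r_{j-1}-z_j$ add up to $-z_j$. If none of the six numbers involving $r$ were below $-\epsilon$, we would get $\sum_jz_j\le9\epsilon$, which is impossible. So the exceptional number is one of these six. This gives $z_j\ge-\epsilon$ for all $j$ and $\varphi(z)\ge\vartheta-\epsilon$.

The exceptional number belongs to at most two of the three triples, so $\min_jz_j\le3\epsilon$. Letting $\epsilon\to0$ proves (a).

**(b)** *Fix a permitted answer $w_j$ to each index $j$. If $(t,z)\in K$ and $0\le s\le1-t$, then $(t+s,z+sw)\in K$ for some $w\in\operatorname{conv}\{w_1,w_2,w_3\}$.*

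Indeed, start from an $\epsilon$-safe position near $(t,z)$. Let the adversary use these answers, against a strategy that guarantees $-\epsilon$, until the elapsed fraction is as close as possible to $t+s$. The position reached is still $\epsilon$-safe. As $\epsilon\to0$, the average answer converges along a subsequence, which proves (b).

Now let $(t,z)\in K$ with $z\in S_j$ and $z_j>0$. We claim that

$$(t+s,\ z+sv_j)\in K\qquad\text{for }0\le s\le\min\{z_j/2,\ 1-t\}.\tag{12}$$

Assume first that $z_{j+1}>0$. Use the answers $w_j=v_j$ and $w_{j-1}=w_{j+1}=\mathbf e_{j-1}$, which are permitted because $j+2\equiv j-1$. For $0<s<z_j/2$, coordinates $j$ and $j+1$ of $z+sw$ are positive. By (a), coordinate $j-1$ must vanish, and so $w=v_j$. Since $K$ is closed, (12) follows.

Assume next that $z_{j+1}=0$. Use the answers $w_{j-1}=v_{j-1}$, $w_j=v_j$ and $w_{j+1}=\mathbf e_{j+1}$. By (a), coordinate $j-1$ of $z+sw$ is nonnegative, so $w$ gives no weight to $v_{j-1}$. For small $s>0$, the point $z+sw$ thus lies in $S_j$, with coordinates $j$ and $j+1$ positive. Applying the first case to this point and letting $s\to0$ proves (12).

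Finitely many applications of (12) give $(1,\zeta(1))\in K$. By (a), $\vartheta\le\varphi(\zeta(1))$. ∎

### B. Proof of Theorem 4

Put $s_1=1-(M-1)r_1$, so that $0<s_1\le1/M\le r_1$.

#### 1) The Achievability Proof

For $0<s<1/M$, let $\phi(x)=sx_{(1)}+(1-s)x_{(2)}$. This function is topical and $\phi\le g$. Let $\theta$ be a supergradient of $\phi$ at $x$.

Suppose that the smallest coordinate of $x$ is repeated. Lowering any one coordinate by a small $\epsilon$ then lowers $\phi$ by at most $s\epsilon$. This gives $\theta_i\le s$ for all $i$, contradicting $Ms<1$.

So the smallest coordinate is unique, and its weight in $\theta$ equals $s$. The largest of the other weights lies in $[\frac{1-s}{M-1},1-s]$. By concavity of $h$,

$$H(\theta)\ge\tau_s:=\max\Big\{h(s),\ \min\Big\{h\big(\tfrac{1-s}{M-1}\big),\,h(1-s)\Big\}\Big\}.$$

Therefore $\phi(x)+t\tau_s$ is a subsolution, and (4) gives $\beta_{\rm C}\ge\tau_s$.

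If $r_0\le1/M$, the supremum over $s$ gives $\beta_{\rm C}\ge B$. If $r_0>1/M$, the choice $s=s_1$ gives $\beta_{\rm C}\ge h(r_0)=B$.

#### 2) The Converse Proof

Under the stated conditions, there is a slope $d\ge0$ such that

$$\max\{h(s),h(1-s)\}\le l(s):=B+d(s-s_1)\qquad\text{for }0\le s\le\tfrac12.\tag{13}$$

If $s^*\le1/M$, take $d=0$. Otherwise there are two cases.

- If $h(s)\ge h(1-s)$ on $[0,\frac12]$, then $r_0\le1/M$, $s_1=1/M$ and $B=h(s_1)$. Take $d=h'(s_1)$.
- If $h(s)\le h(1-s)$ on $[0,\frac12]$, then $r_0\ge1/M$, $B=h(1-s_1)$ and $1-s_1>s^*$. Take $d=-h'(1-s_1)$.

In both cases, $l$ is a tangent line to the concave function on the left of (13).

Define the convex potentials

$$P_{ij}(t,x)=\max_{0\le s\le1}\big\{sx_i+(1-s)x_j+t\,l(\min\{s,1-s\})\big\},$$

$$Q(t,x)=r_1\sum_ix_i-(r_1-s_1)x_{(1)}+tB .$$

Because $l(\min\{s,1-s\})$ is concave in $s$, every subgradient of $P_{ij}$ at $t>0$ has the form

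$$\big(l(\min\{s,1-s\}),\ s\mathbf e_i+(1-s)\mathbf e_j\big).$$

By (13), it satisfies $\tau\ge H(\theta)$. Every subgradient of $Q$ has $\tau=B$ and $\theta_i\le r_1$ for all $i$, so it satisfies the same inequality.

Write $\sigma=x_{(2)}-x_{(1)}$. Then

$$P:=\min_{i\ne j}P_{ij}=x_{(2)}+t\,l(0)+\tfrac12\max\{td-\sigma,0\}.$$

On the surface $\sigma=td$,

$$Q\ge s_1x_{(1)}+(1-s_1)x_{(2)}+tB=x_{(2)}+t\,l(0)=P .$$

Hence the function

$$\Psi=\begin{cases}P,&\sigma\ge td,\\ \min\{P,Q\},&\sigma<td,\end{cases}$$

is continuous. It has finitely many affine pieces, each of them topical, so it is a potential. Also $\Psi(0,\cdot)=g$.

At every point, $\Psi$ agrees with one of the functions $P_{ij}$ or $Q$ that dominates it in a neighborhood. Indeed, $\Psi\le P_{ij}$ everywhere, and $\Psi<P$ occurs only in the open set $\{\sigma<td\}$, where $\Psi\le Q$. Every subgradient of $\Psi$ is thus a subgradient of one of these functions, and $\Psi$ is a supersolution.

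Finally, $\Psi(1,0)\le Q(1,0)=B$ if $d>0$, and $\Psi(1,0)=B$ if $d=0$. By (4), $\beta_{\rm C}\le B$. ∎
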